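\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\xg}{\mathbf{x}^{\mathbf{g}_\gamma}}
\newcommand{\ccw}{\mathrm{ccw}}
\newcommand{\cw}{\mathrm{cw}}

\title{Skein relations for punctured surfaces via spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the skein relations of Banaian, Kang and Kelley for tagged arcs and closed curves on a punctured surface, with principal coefficients and with the explicit $y$-monomial. Each end of an arc is replaced by a spiral, which turns the loop in the poset of a notched arc into a geometric series. All the relations then follow from the three-term Pl\"ucker identity, applied inside one triangle.
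\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Among the cluster algebras of Fomin and Zelevinsky \cite{FZ}, those attached to marked surfaces \cite{FST,FT} are especially concrete. Their cluster variables are indexed by tagged arcs. They can be expanded as sums over matchings of snake graphs \cite{MSW1} or loop graphs \cite{Wi}, or over order ideals of posets \cite{OY,PRS}. The same formulas assign a Laurent polynomial $x_\gamma$ to a closed curve or to an arc with self-crossings.

A \emph{skein relation} rewrites a product of these polynomials by resolving one incompatibility among the curves. Musiker and Williams \cite{MW} proved such relations with principal coefficients for plain arcs and closed curves, using $2\times2$ matrices. \c{C}anak\c{c}{\i} and Schiffler developed a bijective approach, beginning in \cite{CS}. Musiker, Schiffler and Williams \cite{MSW2} used the relations to construct bases for unpunctured surfaces, and listed fifteen further cases that arise once notched ends are allowed. For the coefficient-free setting see \cite{FG,RY,MQ}.

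Banaian, Kang and Kelley \cite{BKK} established the tagged relations with principal coefficients and identified the $y$-monomial. Their proof constructs a bijection of order ideals and compares $\mathbf g$-vectors for each configuration. The configurations are sorted by the tags, by the position of the crossing relative to the ends, by winding numbers, and by whether an arc lies in the triangulation. Tsironis \cite{Ts} gave an independent proof with loop modules, also case by case. Recent work on orbifolds \cite{BKKOY} builds on these two proofs. This note gives one argument for all crossings, and deduces the relation at a puncture from it.

We first describe the monomial. Fix a triangulation $T$, and draw a multicurve $C$ \emph{taut}, that is, without kinks and meeting $T$ as little as possible. A \emph{point of incompatibility} of $C$ is one of the following.
\begin{itemize}
\item A crossing of two curves, or of a curve with itself. Its two \emph{resolutions} are the two smoothings. We put $A=\emptyset$.
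\item A notched end and a plain end at the same puncture $p$. Cut both ends off at a small circle around $p$. The resolutions $C_\ccw$ and $C_\cw$ join the notched end to the plain end along this circle, counterclockwise and clockwise respectively. We let $A$ be the multiset of arcs of $T$ crossed by the counterclockwise path.
\end{itemize}
A resolution $D$ need not be taut. While pulling it taut, record in a multiset $R(D)$ each arc of $T$ across which a bigon is removed. Record in a multiset $S(D)$ each arc that is swept clockwise by a plain end or counterclockwise by a notched end. Section~\ref{sec:surfaces} gives the precise rules. Write $x_C=\prod_{\gamma\in C}x_\gamma$ and $Y_R=\prod_{\tau\in R}y_\tau$. Unions of multisets add multiplicities.

\begin{theorem}[{\cite[Theorem 1]{BKK}}]\label{thm:main}
Let $(\Sigma,M)$ be a possibly punctured surface and $T$ a triangulation without self-folded triangles. Let $C$ be a taut multicurve of tagged arcs and closed curves, with self-crossings allowed, and choose a point of incompatibility. The two resolutions can be labelled $C^+$ and $C^-$ so that $R(C^+)=S(C^+)=\emptyset$ and
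\[
x_C=x_{C^+}+Y_RY_S\,x_{C^-},\qquad\text{where } R=R(C^-),\quad S=S(C^-)\cup A .
\]
If $x_{C^-}\neq0$, then $R\cup S\neq\emptyset$.
\end{theorem}

The two parts of the theorem in \cite{BKK} are the cases $C=\{\gamma_1,\gamma_2\}$ and $C=\{\gamma\}$.

\begin{remark}
The absence of self-folded triangles is a standing assumption in \cite{BKK}. As there, $x_\gamma$ is defined by the poset formula, which is \eqref{eq:poset} below. For an ordinary tagged arc, this formula gives the cluster variable with principal coefficients at $T$ \cite[Theorem 1.1]{PRS}. That fact serves only to interpret the theorem. The proof does not use it, nor any earlier skein relation, even for plain arcs.
\end{remark}

The idea is to define a state sum $W(D)$ for every drawing $D$, taut or not, after replacing all ends by spirals. Smoothing a crossing gives a relation for $W$ with no coefficients. Removing a bigon across $\tau$ divides $W$ by $y_\tau$. A recorded sweep is just a bigon formed with a spiral, so $R$ and $S$ have a common origin.

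\begin{remark}
Several ingredients are borrowed. Deriving skein relations from $2\times 2$ linear algebra is the method of \cite{FG,MW}. Our sum has the shape of the triangle-by-triangle state sum of Bonahon and Wong \cite{BW}, and its weights on taut curves are those of $T$-paths \cite{Sch}. Matrices and $T$-walks for notched arcs appear in \cite{OY}. The spirals come from laminations \cite{FT}, and exactly our spirals are used in \cite{Re,PRS} to compute $\mathbf g$-vectors. Lengthening strings so that crossings near an end look like all other crossings is a device from the theory of gentle algebras \cite{BDMTY,PPP}. What we add is that the spiral computes all of $x_\gamma$, up to a factor $1-Y_p$ for each notched end (Lemma~\ref{lem:unroll}), together with the resulting proof.
\end{remark}

Section~\ref{sec:surfaces} fixes conventions, and Section~\ref{sec:expansion} constructs $W$ and proves its local properties. Section~\ref{sec:puncture} treats punctures and Section~\ref{sec:crossing} treats crossings. Section~\ref{sec:implications} concludes the proof and compares the monomial with the one in \cite{BKK}.

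\section{Cluster Algebras from Surfaces}\label{sec:surfaces}

\subsection{Triangles and curves}

Let $(\Sigma,M)$ be a marked surface in the sense of \cite{FST}, and let $T$ be an ideal triangulation without self-folded triangles. Each arc $\tau\in T$ has variables $x_\tau$ and $y_\tau$. For a boundary segment $\tau$ we put $x_\tau=1$.

We regard the three corners of a triangle as distinct, even if they lie at the same marked point. Orient the sides of each triangle counterclockwise. At a corner, the \emph{upper} side $u$ is the one that ends there, the \emph{lower} side $l$ is the one that starts there, and $o$ denotes the opposite side. Turning counterclockwise about the corner leads from $l$ to $u$. Put
\[
\hat y_\tau=y_\tau\prod_{\Delta}\frac{x_{\text{side of $\Delta$ after }\tau}}{x_{\text{side of $\Delta$ before }\tau}},
\]
where $\Delta$ runs over the two triangles adjacent to $\tau$. Thus a triangle contributes $x_o/x_u$ to $\hat y_l$ and $x_l/x_o$ to $\hat y_u$. For a finite set $I$ of objects labelled by arcs of $T$, write $Y_I$ and $\hat Y_I$ for the corresponding products of $y$'s and $\hat y$'s.

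The \emph{spokes} at a puncture $p$ are the ends of arcs of $T$ at $p$. There are at least two. Let $Y_p$ and $\hat Y_p$ be the products over all spokes. Each corner at $p$ contributes $x_l/x_u$ to $\hat Y_p/Y_p$. These ratios telescope, so
\begin{equation}\label{eq:Yp}
\hat Y_p=Y_p .
\end{equation}

A \emph{curve} is an immersed closed curve or an immersed arc with ends in $M$. Apart from its ends it avoids $M$ and $\partial\Sigma$. Each end is tagged plain or notched, independently of the other, and ends on $\partial\Sigma$ are plain. A \emph{multicurve} is a finite collection of curves, in general position with respect to each other and to $T$. In particular, an arc isotopic to an arc of $T$ is drawn beside it.

The points at which a curve crosses $T$ are its \emph{nodes}, and each node is labelled by the arc on which it lies. The nodes cut the curve into \emph{segments}. A closed curve without nodes has no segments. A \emph{U-turn} is a segment with both ends in the interior of the same side. A segment joining the interiors of two different sides cuts off a corner, so it has an upper end and a lower end.

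\subsection{Pulling a curve taut}

We apply the following moves to one curve at a time.
\begin{itemize}
\item[(T0)] Deform the curve by a regular homotopy that keeps it transverse to $T$, or add or remove a kink inside a triangle. These moves can make every segment simple, and likewise any closed curve without nodes.
\item[(T1)] Pull a simple U-turn on $\tau$ across $\tau$, deleting two nodes. Record $\tau$ in $R$.
\item[(T2)] If a simple segment joins a node on a side $\tau$ to one of the two corners of that side, rotate this end of the arc across $\tau$, deleting the node. Record $\tau$ in $S$ if the end is plain and rotates clockwise, or is notched and rotates counterclockwise.
\item[(T3)] Suppose the whole arc is one simple segment parallel to a side $\tau$, plain where $\tau$ starts and notched where $\tau$ ends. Push it across $\tau$, and record $\tau$ once in $S$.
\end{itemize}
We use (T1) before (T2) whenever both are possible. Move (T3) only selects the side on which a singly notched version of an arc of $T$ is drawn. It cannot be repeated, since $\tau$ has the opposite orientation in the other triangle.

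A curve is \emph{trivial} if it is a simple closed curve inside a triangle, or one simple segment with both ends in the same corner (a trivial monogon). A nontrivial curve is \emph{taut} if it consists of simple segments and none of (T1)--(T3) applies. Since (T1) and (T2) delete nodes, every curve can be made taut or trivial. Doing this to each curve of a multicurve $D$ defines $R(D)$ and $S(D)$. Our arguments hold for any run of this procedure.

\section{Cluster Expansion Formula}\label{sec:expansion}

\subsection{Posets and minimal terms}

We recall the definition of $x_\gamma$ from \cite[Sections 2--4]{BKK}. For a taut curve $\gamma$,
\begin{equation}\label{eq:poset}
x_\gamma=\xg\sum_{I}\hat Y_I ,
\end{equation}
where $I$ runs over the \emph{ideals} of $\calP_\gamma$, that is, the subsets closed downward under the relations below.

Suppose first that $\gamma$ has a node. Take the nodes as elements. For each segment between two nodes, put its lower end below its upper end. At a notched end, let $e$ be the nearest node, and let $\sigma_1,\dots,\sigma_m$ be the spokes in counterclockwise order starting from that end. Adjoin new elements forming the \emph{loop}
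\[
\sigma_1\prec\sigma_2\prec\dots\prec\sigma_m,\qquad \sigma_1\prec e\prec\sigma_m .
\]
The monomial $\xg$ has a factor $x_e^{d-1}$ for each node $e$, where $d\in\{0,1,2\}$ is the number of listed relations in which $e$ is the larger element. It also has a factor $x_{\sigma_1}^{-1}$ for each notched end, and a factor $x_\sigma$ for each plain end, where $\sigma$ is the first side clockwise from that end.

Otherwise $\gamma$ runs beside a side $\tau$ of a triangle $\Delta$, where $\tau$ goes from $p$ to $q$. When $p$ or $q$ is a puncture, list its spokes counterclockwise as $\sigma_1,\dots,\sigma_m=\tau$ or $\eta_1,\dots,\eta_h=\tau$ respectively.
\begin{itemize}
\item[(a)] If $\gamma$ is plain, then $\calP_\gamma=\emptyset$ and $\xg=x_\tau$.
\item[(b)] If $\gamma$ has one notch, it is at $p$, by (T3). Then $\calP_\gamma$ is the chain $\sigma_1\prec\dots\prec\sigma_{m-1}$ and $\xg=x_\eta/x_{\sigma_1}$, where $\eta$ is the side of $\Delta$ after $\tau$.
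\item[(c)] If $\gamma$ has two notches, then $\calP_\gamma$ consists of the chains $\sigma_1\prec\dots\prec\sigma_{m-1}$ and $\eta_1\prec\dots\prec\eta_{h-1}$, with $\sigma_1\prec\eta_{h-1}$ and $\eta_1\prec\sigma_{m-1}$, together with a minimum and a maximum, both labelled $\tau$. Here $\xg=1/x_\tau$.
\end{itemize}

A trivial closed curve has value $-2$, and a trivial monogon with equal tags has value $0$. A trivial monogon at $p$ with different tags has value $1-Y_p$ if, within its corner, the notched end is counterclockwise from the plain end. Otherwise it has value $Y_p-1$. For an arbitrary curve, $x_\gamma$ is the value of the taut or trivial curve obtained from it, times $-1$ for each kink added or removed.

\subsection{Expansion formula via spirals}

Given a multicurve $D$, form $\widetilde D$ by changing each end inside a very small disc. A plain end spirals clockwise into its marked point, and a notched end spirals counterclockwise. At a puncture the spiral is infinite. At a boundary marked point it stops on reaching $\partial\Sigma$, and the stopping point is not counted as a node. Every segment of $\widetilde D$ is now a U-turn or cuts off a corner.

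In each triangle, number the corners $0,1,2$ counterclockwise, with indices modulo $3$, and let $\tau_i$ be the side from corner $i$ to corner $i+1$. Order the points on the sides by travelling counterclockwise from corner $0$. Write $[\,\cdot\,,\cdot\,]$ for the determinant of two vectors, and put
\[
v_0=(1,0),\quad v_1=(0,x_{\tau_0}),\quad v_2=(-x_{\tau_1}/x_{\tau_0},\,x_{\tau_2}),\quad v_3=(-1,0).
\]
For $0\le i\le j\le3$, the determinant $[v_i,v_j]$ is the variable of the side joining corners $i$ and $j$, or $0$ if these corners coincide.

A \emph{state} is a finite set $I$ of nodes of $\widetilde D$. To an end $a\in\tau_i$ of a segment, attach the vector $z_a=v_{i+1}$ if $a\in I$, and $z_a=v_i$ otherwise. A segment $\alpha$ with ends $a,b$ and $k(\alpha)$ self-crossings has weight
\[
w_I(\alpha)=(-1)^{k(\alpha)}\,\epsilon(a,b)\,[z_a,z_b],
\qquad
\epsilon(a,b)=\begin{cases}+1&a<b,\\-1&a>b.\end{cases}
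\]
This does not depend on which end is called $a$. For a simple segment that cuts off a corner, the weight is as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\text{ends lying in }I&\text{neither}&\text{lower only}&\text{both}&\text{upper only}\\\hline
w_I(\alpha)&x_u&x_o&x_l&0
\end{array}
\end{equation}

\begin{definition}
Let $N_D$ be the product of one factor $1-Y_p$ for each notched end of $D$, where $p$ is the puncture at that end. Define
\[
W(D)=N_D\sum_{I}Y_I\,\frac{\prod_\alpha w_I(\alpha)}{\prod_e x_e},
\]
where $I$, $\alpha$ and $e$ run over the states, segments and nodes of $\widetilde D$. A closed curve with no nodes and $k$ self-crossings contributes an extra factor $-2(-1)^k$.
\end{definition}

The quotient is read as follows. Far along an infinite spiral no node lies in $I$, so each segment has weight $x_e$, where $e$ is its upper end. We cancel this weight against the factor of that node in the denominator, and finitely many factors remain. By \eqref{eq:table}, a state of nonzero weight meets a spiral in an initial run of nodes. So each degree in $y$ occurs in finitely many nonzero terms, and $W(D)\in\mathbb Z[\mathbf x^{\pm1}][[\mathbf y]]$. Clearly $W(D)=\prod_{\gamma\in D}W(\gamma)$.

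A regular homotopy transverse to $T$ preserves every weight. Indeed, the parity of $k(\alpha)$ changes only when the two ends of $\alpha$ pass each other, and then $\epsilon(a,b)$ changes too. Hence $W$ does not depend on how the spirals are drawn and is invariant under the homotopies in (T0). A kink changes its sign.

\begin{lemma}\label{lem:unroll}
If $\gamma$ is taut, then $\widetilde\gamma$ has no U-turn. If $\gamma$ is taut or trivial, then $W(\gamma)=x_\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ be taut. If it has a node, then the node $e$ nearest to an end lies on the side opposite that end, since (T2) does not apply. From $e$, the curve $\widetilde\gamma$ continues as
\[
e\prec\sigma\succ\cdots\quad\text{(plain end)},\qquad
e\succ\sigma_1\prec\sigma_2\prec\cdots\quad\text{(notched end)}.
\]
Here $\prec$ compares the two ends of a segment, the dots continue monotonically, and spokes are indexed periodically. In cases (a), (b), (c), the whole of $\widetilde\gamma$ is respectively
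\[
\cdots\prec\tau\succ\cdots,\qquad
\cdots\succ\sigma_1\prec\eta\succ\cdots,\qquad
\cdots\succ\sigma_1\succ\tau\prec\eta_1\prec\cdots .
\]
A descending tail stops if it meets $\partial\Sigma$. So all segments of $\widetilde\gamma$ are simple and cut off corners.

By \eqref{eq:table}, the term of the empty state has a factor $x_e$ for each peak $e$ along $\widetilde\gamma$ and a factor $x_e^{-1}$ for each valley. The displays show that this term is $\xg$. Also by \eqref{eq:table}, a state $I$ has nonzero weight exactly when it is closed downward. Its term is then $\xg\hat Y_I$, because the successive ratios $x_o/x_u$ and $x_l/x_o$ in \eqref{eq:table} are the contributions of the triangle to $\hat y_l$ and $\hat y_u$.

Such a state misses each descending tail, since the tail is infinite or ends at a point that is not a node. It meets an ascending tail in its first $j$ nodes, which contribute $t_j=\hat y_{\sigma_1}\cdots\hat y_{\sigma_j}$. By \eqref{eq:Yp} we have $t_{j+m}=Y_pt_j$, so
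\begin{equation}\label{eq:geom}
(1-Y_p)\sum_{j\ge r}t_j=t_r+t_{r+1}+\dots+t_{r+m-1}.
\end{equation}
If $\gamma$ has a node, the tail allows $j\ge1$ when $e\in I$, and $j\ge0$ when $e\notin I$. The factor $1-Y_p$ reduces these ranges to $1\le j\le m$ and $0\le j\le m-1$. These are the ranges allowed by the loop, so $W(\gamma)=x_\gamma$.

Case (a) is immediate, and case (b) is \eqref{eq:geom} with $r=0$. In case (c), let $F_p=t_0+\dots+t_{m-1}$ and define $F_q$ likewise. Then
\[
x_\tau W(\gamma)=(1-Y_p)(1-Y_q)+\hat y_\tau F_pF_q=1+(\hat y_\tau F_pF_q-Y_p-Y_q)+Y_pY_q .
\]
The outer terms count the empty ideal and all of $\calP_\gamma$. The middle term counts the other ideals. Each consists of the minimum and an initial part of each chain, except that one chain cannot be full while the other is empty.

For a trivial closed curve the claim holds by definition. For a trivial monogon with equal tags, $\widetilde\gamma$ is a U-turn with two identical tails. Exchanging the parts of a state on the two tails negates its term, so $W(\gamma)=0$. If the tags differ, $\widetilde\gamma$ is a chain that is infinite in both directions, and only the empty state contributes. Its middle segment is simple if the notched end is counterclockwise from the plain end, and crosses itself once otherwise. Thus $W(\gamma)=\pm(1-Y_p)$, with the required sign.
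\end{proof}

\subsection{Two local identities}

Both identities come from the Pl\"ucker relation for four vectors in the plane:
\begin{equation}\label{eq:pl}
[z_a,z_b][z_c,z_d]-[z_a,z_c][z_b,z_d]+[z_a,z_d][z_b,z_c]=0 .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $D'$ and $D''$ be the smoothings of a crossing between two distinct segments of $D$. Then $W(D)=W(D')+W(D'')$.
\end{lemma}

\begin{proof}
The three spiralled multicurves have the same nodes and the same factor $N$, and they differ only in two segments. Fix a state. Let $a<b<c<d$ be the ends of the two segments, and let $n$ be the number of double points of their union. Two paths in a disc cross an odd number of times exactly when their ends interleave. Hence the product of the two weights is $(-1)^n$ times the signed term of \eqref{eq:pl} that matches the pairing of the ends. The two smoothings realize the other two pairings, each with $n-1$ double points. So \eqref{eq:pl} gives the identity state by state.
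\end{proof}

\begin{lemma}\label{lem:uturn}
Pulling a simple U-turn of $\widetilde D$ across an arc $\tau\in T$ divides the state sum by $y_\tau$.
\end{lemma}

\begin{proof}
Let $b,c$ be the ends of the U-turn. After a regular homotopy, no node lies between them on $\tau$. We use the order and the vectors of the triangle on the other side of $\tau$. Say $\tau=\tau_i$ and $b<c$ there. The order of $b$ and $c$ is reversed in the triangle containing the U-turn. So the U-turn has weight $x_\tau$ if $I\cap\{b,c\}=\{b\}$, weight $-x_\tau$ if $I\cap\{b,c\}=\{c\}$, and weight $0$ otherwise.

Let the adjacent segments be $\alpha$, from $a$ to $b$, and $\beta$, from $c$ to $d$. Suppose first that they are distinct. Put $\delta=(-1)^{k(\alpha)+k(\beta)}\epsilon(a,b)\epsilon(c,d)$, and fix the state away from $b$ and $c$. By \eqref{eq:pl}, the two nodes and three segments contribute in total
\[
\frac{y_\tau}{x_\tau}\,\delta\,\bigl([z_a,v_{i+1}][v_i,z_d]-[z_a,v_i][v_{i+1},z_d]\bigr)=y_\tau\,\delta\,[z_a,z_d].
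\]
The move replaces them by one segment from $a$ to $d$. It has $k(\alpha)+k(\beta)+n$ self-crossings, where $n$ counts the crossings of $\alpha$ with $\beta$. The interleaving criterion gives
\[
(-1)^n=\epsilon(a,c)\,\epsilon(a,d)\,\epsilon(b,c)\,\epsilon(b,d)=\epsilon(a,b)\,\epsilon(a,d)\,\epsilon(c,d),
\]
since $b<c$ are adjacent. So the new segment has weight $\delta[z_a,z_d]$, as required.

If $\alpha=\beta$, the curve is closed and has only the nodes $b,c$. Each of the states $\{b\}$ and $\{c\}$ contributes $-(-1)^{k(\alpha)}y_\tau$. The move produces a closed curve without nodes, whose factor is $-2(-1)^{k(\alpha)}$.
\end{proof}

\subsection{The \texorpdfstring{$y$}{y}-monomial}

\begin{prop}\label{prop:taut}
For every multicurve $D$,
\[
W(D)=Y_{R(D)}Y_{S(D)}\,x_D .
\]
If $\widetilde D$ has no U-turn, then $R(D)=S(D)=\emptyset$. The converse holds when $x_D\ne0$.
\end{prop}

\begin{proof}
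We claim that each move that records $\tau$ acts on $\widetilde D$ by pulling a simple U-turn across $\tau$, and that every other move acts on $\widetilde D$ as in (T0).

This is clear for (T0) and (T1). In (T2), the arc crosses $\tau$ and then ends at an endpoint $p$ of $\tau$. Slide this last node close to $p$. If the arc crosses $\tau$ in the direction of its spiral, the node can be regarded as the first node of the spiral of the new arc. Then $\widetilde D$ is unchanged, and this is the unrecorded case. Otherwise the spiral returns at once to $\tau$, forming a simple U-turn. Pulling it across $\tau$ gives the spiral of the new arc, and this is the recorded case. In (T3), both spirals begin by crossing $\tau$. The middle segment is therefore a simple U-turn, and pulling it across $\tau$ gives the spirals of the new arc. This proves the claim.

The formula now follows from Lemmas~\ref{lem:uturn} and~\ref{lem:unroll}, since a kink changes the signs of both $W$ and $x$. Unrecorded moves neither create nor destroy U-turns of $\widetilde D$. So if $\widetilde D$ has none, nothing is ever recorded. If $\widetilde D$ has one and nothing is recorded, it survives to the end of the procedure. Among taut and trivial curves, only a trivial monogon with equal tags has a U-turn after spiralling, and its presence makes $x_D=0$.
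\end{proof}

\section{Incompatibility at Punctures}\label{sec:puncture}

\begin{prop}\label{prop:puncture}
Theorem~\ref{thm:main} holds for a notched end and a plain end at a puncture $p$.
\end{prop}

\begin{proof}
Drag the notched end counterclockwise across the spokes in $A$ and just past the plain end, as on the left of Figure~\ref{fig:puncture}. This does not change $W$, because it is undone by a regular homotopy and unrecorded moves (T2). The new crossing with the plain end lies on two distinct segments, since $C$ contains no trivial monogon.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \s in {0,4,8}{
\begin{scope}[xshift=\s cm]
\draw[gray] (35:1.5)--(0,0)--(70:1.5) (0,0)--(250:0.6);
\node[gray] at (52:1.35) {$A$};
\fill (0,0) circle (1.5pt);
\node[below right] at (0,0) {$p$};
\end{scope}}
\draw[thick,red] (0:1.5)--(0:0.9) arc (0:170:0.9)--(0,0) (115:1.5)--(0,0);
\node[red,rotate=80] at (170:0.45) {$\bowtie$};
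\node at (2.3,0.5) {$=$};
\begin{scope}[xshift=4cm]
\draw[thick,blue] (0:1.5)--(0:0.9) arc (0:105:0.9)--(115:1.05)--(115:1.5);
\draw[thick,blue] (0,0)--(115:0.75)--(125:0.9) arc (125:170:0.9)--(0,0);
\node[blue,rotate=80] at (170:0.45) {$\bowtie$};
\end{scope}
\node at (6.3,0.5) {$+$};
\begin{scope}[xshift=8cm]
\draw[thick,blue] (0:1.5)--(0:0.9) arc (0:105:0.9)--(115:0.75)--(0,0);
\draw[thick,blue] (115:1.5)--(115:1.05)--(125:0.9) arc (125:170:0.9)--(0,0);
\node[blue,rotate=80] at (170:0.45) {$\bowtie$};
\end{scope}
\end{tikzpicture}
\caption{Turning a conflict of tags into a crossing.}\label{fig:puncture}
\end{figure}

Let $C^*$ be $C$ with the two tags exchanged. One smoothing of the new crossing is $C_\ccw$ together with a trivial monogon of value $1-Y_p$. The other becomes $C^*$ when its plain end is rotated clockwise across $A$, and each of these moves is recorded. Lemmas~\ref{lem:smooth} and~\ref{lem:uturn} give
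\[
W(C)=(1-Y_p)\,W(C_\ccw)+Y_A\,W(C^*).
\]
Let $B$ consist of the remaining spokes at $p$. The same argument, applied to $C^*$, gives
\[
W(C^*)=(1-Y_p)\,W(C_\cw)+Y_B\,W(C).
\]
Substitute the second equation into the first, use $Y_AY_B=Y_p$, and cancel the unit $1-Y_p$:
\begin{equation}\label{eq:puncture}
W(C)=W(C_\ccw)+Y_A\,W(C_\cw).
\end{equation}

It remains to choose $C^+$. Recall that $\widetilde C$ has no U-turn. If $A\neq\emptyset$, the counterclockwise path leaves the corner of each of the two ends through the same side as the spiral of that end. So $\widetilde C_\ccw$ has no U-turn, and we take $C^+=C_\ccw$.

If $A=\emptyset$, both ends lie in one corner, with sides $u,l,o$. In $\widetilde C$, the segment belonging to the notched end runs from a side $s_1\in\{o,l\}$ to $u$. The segment belonging to the plain end runs from a side $s_2\in\{o,u\}$ to $l$. In $\widetilde C_\ccw$ they become one segment from $s_1$ to $s_2$. In $\widetilde C_\cw$ they run from $s_1$ to $l$ and from $s_2$ to $u$, and are joined around $p$. So the first resolution has a U-turn exactly when $s_1=s_2=o$, and the second has one exactly when this fails. Take $C^+$ to be the one with no U-turn.

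In both cases, Proposition~\ref{prop:taut} turns \eqref{eq:puncture} into the stated relation. It also gives the claims about $R$ and $S$, because either $A\ne\emptyset$ or $\widetilde{C^-}$ has a U-turn.
\end{proof}

For a trivial monogon with different tags, \eqref{eq:puncture} holds by inspection. It reads $1-Y_p=(1+Y_p)-2Y_p$ or $Y_p-1=-2+(1+Y_p)$.

\section{Transverse Crossings, Self-Crossings and Closed Curves}\label{sec:crossing}

\begin{prop}\label{prop:crossing}
Theorem~\ref{thm:main} holds for any crossing of $C$.
\end{prop}

\begin{proof}
The segments of $\widetilde C$ are simple, so the crossing lies on two distinct segments. Each of them meets two of the three sides of the triangle, so some side $\tau$ meets both. Orient both segments toward $\tau$.

Let $C^+$ be the smoothing that respects these orientations. Each of its two new segments runs from a side other than $\tau$ to $\tau$, so $\widetilde{C^+}$ has no U-turn. The other smoothing $C^-$ joins the two ends on $\tau$, so $\widetilde{C^-}$ has a U-turn. By Lemma~\ref{lem:smooth} and Proposition~\ref{prop:taut}, we have $R(C^+)=S(C^+)=\emptyset$ and
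\[
x_C=W(C)=W(C^+)+W(C^-)=x_{C^+}+Y_{R(C^-)}Y_{S(C^-)}\,x_{C^-},
\]
and the monomial is not $1$ if $x_{C^-}\neq0$.
\end{proof}

\section{Implications}\label{sec:implications}

\subsection{Main Theorem}

Propositions~\ref{prop:puncture} and~\ref{prop:crossing} prove Theorem~\ref{thm:main}. We now compare our $R$ and $S$ with those described in the introduction of \cite{BKK}.

The sweeping rule for $S$ is the same. Our statement also makes explicit two contributions found in the body of that paper. These are the spokes $A$ (its Section 4.1) and the factor $y_\tau$ from (T3) (its Section 5.3).

For two crossing arcs, $R$ is described in \cite{BKK} as the arcs of $T$ that both cross near the intersection point, counted in a cover. Lift to the universal cover of $\Sigma\setminus M$, where the dual graph of $T$ is a tree. The two lifts through the crossing trace paths in this tree. They meet in a path $\rho$, whose edges are the shared arcs. If $\rho$ has no edge, (T1) applies to neither smoothing. Otherwise, orient both arcs in the same direction along $\rho$. In the smoothing that does not respect these orientations, one new arc doubles back along the part of $\rho$ before the crossing, and the other along the part after it. So (T1) records each edge of $\rho$ once and nothing else. This smoothing is therefore $C^-$, and the two descriptions of $R$ agree. In the same way, for two arcs at a puncture, (T1) records their common initial run of nodes.

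The same count applies to self-crossings and closed curves, provided the two passages along $\rho$ do not overlap or abut each other or themselves. When they do, the informal description by shared arcs needs interpretation, and (T1) supplies it. For instance, the extra factor $Y_M$ for kissing overlaps in \cite[Section 6.2]{BKK} records the further bigons that appear after $\rho$ has been cancelled. The minus signs there come from a kink in $C^-$, and are part of $x_{C^-}$. In any case, when $x_{C^-}\neq0$, only one monomial can make the relation true.

\subsection{Two examples}

Let $\xi$ be a taut simple closed curve, and let $Y_\xi$ be the product of the $y$'s over its nodes. The bracelet that runs twice around $\xi$ has one crossing. Here $C^+$ is two copies of $\xi$. The curve $C^-$ is simple and contractible, and all its nodes cancel in pairs. This gives the Chebyshev relation $x_{\mathrm{Brac}_2\xi}=x_\xi^2-2Y_\xi$ of \cite{MSW2}.

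Next let $\gamma\notin T$ be an ordinary plain arc between distinct punctures $p$ and $q$. Define $Y_\gamma$ in the same way, and let $\ell$ bound a thin neighbourhood of $\gamma$. Draw the doubly notched arc $\gamma^{(p,q)}$ clockwise from $\gamma$ at $p$, and hence counterclockwise from it at $q$. On resolving at $p$, the curve $C_\ccw$ retracts to a trivial monogon and contributes $Y_\gamma(1-Y_q)$. Resolving $C_\cw$ at $q$ gives $x_\ell+Y_qY_\gamma(1+Y_p)$. Therefore
\[
x_{\gamma^{(p,q)}}\,x_\gamma=x_\ell+Y_\gamma(1+Y_pY_q),
\]
a relation that needs a separate bijection in \cite[Section 4.2]{BKK}.

\end{document}
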